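\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{figure}{section}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Lower Bounds for Electrical Reduction from Great Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Cossarini, and Erickson [SoCG 2019] proved two worst-case lower bounds for reducing an $n$-vertex plane graph: $\Omega(n^2)$ \emph{facial} electrical transformations when there are two or more terminals, and $\Omega(n^{3/2})$ \emph{planar} electrical transformations when there are none.
We derive both from one elementary parity argument.
First we show that if the medial graph consists of $k$ great circles, then every triple of circles costs a separate $\Delta Y$ exchange.
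This gives the $\Omega(n^{3/2})$ bound even for transformations that destroy planarity, a case they left open.
The quadratic bound follows by lifting the reduction of a two-terminal graph to a branched cover whose medial graph consists of great circles.
\end{abstract}

\section{Introduction}

An \EMPH{electrical transformation} of a graph is one of the following operations or its inverse:
\begin{itemize}\itemsep0pt
\item \emph{Leaf contraction} or \emph{loop deletion}: Remove a pendant edge with its leaf, or remove a loop.
\item \emph{Series} or \emph{parallel reduction}: Merge into one edge the two edges at a vertex of degree $2$, or two edges with the same ends.
\item \emph{$\Delta Y$ exchange}: Replace a vertex of degree $3$ by a triangle on its neighbors, or vice versa.
\end{itemize}
These operations reduce every connected planar graph to one vertex~\cite{steinitz}, or to one edge joining two prescribed \emph{terminals}~\cite{epifanov}.
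Feo and Provan~\cite{fp} gave a reduction with $O(n^2)$ steps, and Aranguri, Chang, and Fridman~\cite{acf} gave one with $O(n^{3/2})$ steps.

The first superlinear lower bound, due to Chang and Erickson~\cite{tangle}, was $\Omega(n^{3/2})$ for \emph{facial} transformations, which respect a given embedding.
Chang, Cossarini, and Erickson~\cite{cce} then proved the two worst-case bounds that are the subject of this paper.
\begin{itemize}\itemsep0pt
\item[(I)] Reducing an $n$-vertex plane graph with two or more terminals as far as possible takes $\Omega(n^2)$ facial transformations.
\item[(II)] Reducing an $n$-vertex planar graph to one vertex takes $\Omega(n^{3/2})$ planarity-preserving transformations.
\end{itemize}
Their proofs, the simplest we know of in the literature, go through homotopy of curves.
For (I) they classify tight multicurves in the annulus using a monotone tightening theorem~\cite{hs,gs}, compare electrical moves with homotopy moves, and invoke a quadratic lower bound for homotopy moves~\cite{untangle}.
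For (II) they use the structure of all planar embeddings of a graph to show that the \emph{defect} of its medial curve does not depend on the embedding. They then redo the comparison of moves and invoke known curves of large defect.

We prove (I) and (II) from scratch, without these tools.
Section~\ref{S:connection} contains two short lemmas about abstract graphs.
In Section~\ref{S:arbitrary} we apply them to an arrangement of great circles and find one exchange for each triple of circles.
Only the initial graph needs an embedding, so we obtain (II) for \emph{arbitrary} electrical transformations. This answers a question raised in \cite[Section~1.4]{defect} and \cite[Section~6]{cce}.
In Section~\ref{S:terminals} we deduce (I) from the same count: a graph with $2m$ vertices has an $m$-fold cover that needs $\Omega(m^3)$ steps, so the graph itself needs $\Omega(m^2)$.
The intermediate results of~\cite{cce} on tightness, homotopy moves, and defect are bypassed; we neither use nor reprove them.

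Several ingredients have earlier sources.
Lemma~\ref{L:simulation} is a step-by-step form of Truemper's argument that reducibility passes to minors~\cite{truemper}, combined with the knot-graph moves of Noble and Welsh~\cite{nw}.
The case $Z=C$ of Lemma~\ref{L:transport}, that these moves preserve bicycles, is known~\cite{nw,nr}.
That medial curves give bicycles goes back to Shank~\cite{shank}, and sums of a cycle and a cut were studied by Rosenstiehl and Read~\cite{rr}.
Counting triangle flips one triple at a time is familiar for pseudocircle arrangements~\cite{flips}.
Cylindrical grids already serve as hard instances in~\cite{tangle}, and bullseyes and their depth come from~\cite{cce}.
What we add is a parity that detects the flip of a triple with no embedding, and the covering argument.

\section{Background}
\label{S:background}

\subsection{Graphs and electrical transformations}

Graphs may have loops and parallel edges.
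We write $G\setminus e$ for deletion and $G/e$ for contraction; contracting a loop deletes it.
Minors are taken up to isomorphism and up to isolated vertices.

An \EMPH{exchange} on a set $T=\{e_1,e_2,e_3\}$ of three edges passes, in either direction, between graphs $G_Y$ and $G_\Delta$ related as follows.
In $G_Y$, the edges at some vertex $o$ are exactly $e_a=ov_a$ for $a=1,2,3$, where $v_a\ne o$.
In $G_\Delta$ the vertex $o$ is absent, and $e_a=v_bv_c$ whenever $\{a,b,c\}=\{1,2,3\}$.
Thus \emph{the two graphs have the same edge set}.
We allow the vertices $v_a$ to coincide, and likewise the two ends of a series or parallel pair.

\subsection{Even sets and cuts}

We add edge sets modulo $2$.
An edge set is \EMPH{even} if it has even degree at every vertex.
It is a \EMPH{cut} if it is the set of bichromatic edges for some coloring of the vertices by $\mathbb{Z}/2\mathbb{Z}$.
Both classes are closed under addition, and an even set shares an even number of edges with any cut.
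A \EMPH{bicycle} is an even set that is also a cut.
The set $T$ above is a cut in $G_Y$ and is even in $G_\Delta$.

\subsection{Medial graphs and local moves}
\label{SS:medial}

Plane graphs are connected and drawn on the sphere.
The \EMPH{medial graph} $G^\times$ of a plane graph $G$ has a crossing at the midpoint of each edge of $G$, and an arc across each corner of each face.
We view it as a system of closed curves and identify its crossings with the edges of $G$.
Its regions are colored like a checkerboard, black for the vertices of $G$ and white for the faces.

A transformation is \EMPH{facial} if the loop, parallel pair, or triangle involved, if any, bounds a face.
As in~\cite{cce}, facial transformations are the same thing as the following moves on $G^\times$ and their inverses: remove an empty monogon ($1{\to}0$), replace an empty bigon by one crossing ($2{\to}1$), or flip an empty triangle ($3{\to}3$).
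The $3{\to}3$ moves are the exchanges.
Terminals may not be deleted, so the monogon, bigon, or triangle never contains one.
Hence each move changes $G^\times$ only inside a disk that contains no terminal.

\section{Connection between electrical transformations and parity}
\label{S:connection}

\subsection{Simulation lemma}

To preserve parities, we remove both edges of a series or parallel pair.
A \EMPH{cancellation} removes a set $D$ of one or two edges, where either $D$ is even and is deleted, or $D$ is a cut and is contracted.

\begin{lemma}
\label{L:simulation}
Suppose an electrical transformation turns $G$ into $G'$, and let $H$ be a minor of $G$.
Then at most one cancellation or exchange turns $H$ into a minor of $G'$.
An exchange is used only if the given transformation is an exchange.
\end{lemma}

\begin{proof}
Each edge of $G$ is kept, deleted, or contracted in forming $H$.
If the transformation adds an edge, then $G$ is a minor of $G'$ and there is nothing to do.

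\emph{Loop deletion or leaf contraction.}
If $H$ keeps the edge, it is still a loop or a pendant edge, and we cancel it.
Otherwise $H$ is already a minor of $G'$.

\emph{Parallel or series reduction of $e$ and $f$.}
In the parallel case, $G'\cong G\setminus e\cong G\setminus f$.
If $H$ keeps both edges, we cancel them.
If $H$ deletes one, it is already a minor of $G'$.
If $H$ contracts one, say $e$, we apply the previous case to $G/e$, in which $f$ is a loop.
The series case is the same with deletion and contraction interchanged, since $f$ is a pendant edge of $G\setminus e$.

\emph{Exchange.}
If $H$ keeps all three edges, we perform the same exchange in $H$.
Otherwise, by symmetry, $H$ is a minor of $G\setminus e_1$ or $G/e_1$.
Now $G_Y/e_1\cong G_\Delta\setminus e_1$, a series reduction turns $G_Y\setminus e_1$ into $G_\Delta\setminus\{e_2,e_3\}$, and a parallel reduction turns $G_\Delta/e_1$ into $G_Y/\{e_2,e_3\}$.
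So either $H$ is already a minor of $G'$ or the previous case applies.
\end{proof}

\subsection{Transport lemma}

A \EMPH{state} of a graph is a pair $(Z,C)$ consisting of an even set $Z$ and a cut $C$.
The next lemma carries a state through a move without changing $Z+C$.

\begin{lemma}
\label{L:transport}
Let $(Z,C)$ be a state of $H$.
\begin{itemize}\itemsep0pt
\item[(a)] If an exchange on $T$ turns $H$ into $H'$, then $(Z+\varepsilon T,\,C+\varepsilon T)$ is a state of $H'$, where $\varepsilon=|(Z+C)\cap T|\bmod 2$.
\item[(b)] If canceling a set $D$ disjoint from $Z+C$ turns $H$ into $H'$, then $|Z\cap D|$ is even and $(Z\setminus D,\,C\setminus D)$ is a state of $H'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) First consider any edge set $X$ with $|X\cap T|$ even.
Then $X$ is even in $H_Y$ if and only if it is even in $H_\Delta$, because two edges $e_a,e_b$ form a walk between $v_a$ and $v_b$ in both graphs.
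Also, $X$ is a cut in $H_Y$ if and only if it is a cut in $H_\Delta$.
Indeed, a coloring $\phi$ of $H_Y$ cuts an even number of edges of $T$ exactly when $\phi(o)=\phi(v_1)+\phi(v_2)+\phi(v_3)$. In that case $\phi(o)+\phi(v_a)=\phi(v_b)+\phi(v_c)$, so $\phi$ cuts the same edges in both graphs.

Suppose $H=H_Y$, so that $T$ is a cut in $H$ and is even in $H'$.
Then $|Z\cap T|$ is even, so $Z$ is even in $H'$, and hence so is $Z+\varepsilon T$.
Moreover $\varepsilon\equiv|C\cap T|$, so $C+\varepsilon T$ is a cut of $H$ with an even number of edges in $T$, and hence a cut of $H'$.
If $H=H_\Delta$, interchange the roles of even sets and cuts.

(b) We have $Z\cap D=C\cap D$. This set has even size because $D$ is even or a cut, so it is either empty or all of $D$.
If $D$ is even and is deleted, then $Z\setminus D\in\{Z,Z+D\}$ is even, and cuts restrict to cuts under deletion.
If $D$ is a cut and is contracted, then $C\setminus D\in\{C,C+D\}$ is a cut avoiding $D$, hence a cut of $H/D$, and even sets restrict to even sets under contraction.
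\end{proof}

\section{Arbitrary electrical transformations}
\label{S:arbitrary}

\subsection{Great circles}

Fix $k\ge3$ great circles, no three through a point, and let $Q$ be a plane graph whose medial graph is this arrangement.
Let $S_i$ be the set of edges of $Q$ whose crossings lie on circle $i$.
The $k(k-1)$ edges of $Q$ split into antipodal \EMPH{pairs} $P_{ij}=S_i\cap S_j$.

\begin{lemma}
\label{L:lune}
Each $S_i$ is a bicycle of $Q$.
For all $i\ne j$, there is a state $(Z,C)$ of $Q$ such that $Z+C=P_{ij}$ and $|Z\cap P_{il}|=1$ for every $l\notin\{i,j\}$.
\end{lemma}

\begin{proof}
Any union $R$ of regions defines a state.
Let $Z$ be the sum of the boundaries of the faces of $Q$ whose white regions lie in $R$, and let $C$ be the cut around the vertices of $Q$ in $R$.
A crossing belongs to $Z$ when exactly one of its two white corners lies in $R$, and to $C$ when exactly one of its two black corners does.

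A hemisphere bounded by circle $i$ contains two adjacent corners at each crossing of $S_i$, and zero or four corners at every other crossing. So it gives $Z=C=S_i$.

A lune between circles $i$ and $j$ contains one corner at each of its two tips, two adjacent corners at every other crossing on its boundary, and zero or four elsewhere. So it gives $Z+C=P_{ij}$.
Its boundary contains half of circle $i$, and therefore exactly one of the two antipodal crossings of~$P_{il}$.
\end{proof}

\begin{theorem}
\label{T:main}
Let $G$ be any graph with $Q$ as a minor.
Every sequence of electrical transformations that turns $G$ into a graph with at most $k(k-1)-r$ edges contains at least $r(k-2)/6$ exchanges.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:simulation} to each transformation in turn, starting with $H=Q$.
We obtain a sequence of cancellations and exchanges that removes at least $r$ edges from $Q$ and has no more exchanges than the given sequence.
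We count the exchanges in this new sequence.

By Lemma~\ref{L:transport} with $Z=C$, the surviving edges of each $S_i$ form a bicycle at all times.
A canceled or exchanged set is even or a cut, so it has an even number of edges in every $S_i$.
Each edge lies in exactly two of the sets $S_i$.
It follows that every canceled set is a pair $P_{ij}$, and that every exchanged set has one edge from each of $P_{ij}$, $P_{il}$, and $P_{jl}$ for some triple $\{i,j,l\}$.
Call this triple the \emph{type} of the exchange.

We claim that if one of the three pairs of a triple $\{i,j,l\}$ is canceled, then some exchange has type $\{i,j,l\}$.
Name the indices so that $P_{il}$ is the first of the three to be canceled.
Take the state with $Z+C=P_{ij}$ from Lemma~\ref{L:lune}, and carry it along by Lemma~\ref{L:transport} until $P_{il}$ is canceled. This is possible because all pairs canceled so far are disjoint from $P_{ij}$.
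The number $|Z\cap P_{il}|$ is initially $1$, but by Lemma~\ref{L:transport}(b) it is even just before $P_{il}$ is canceled.
Canceling other pairs does not change it.
So it is changed by an exchange on some set $T$, which must meet $P_{il}$ and have $\varepsilon=1$.
Since $\varepsilon=1$, the set $T$ also meets $Z+C=P_{ij}$. This proves the claim.

At least $r/2$ pairs are canceled. Each belongs to $k-2$ triples, and each triple has three pairs, so at least $r(k-2)/6$ different types occur.
\end{proof}

Taking $r=k(k-1)$ shows that reducing $Q$ to a vertex requires $\binom k3$ exchanges.
The graph $Q$ is connected, so it has at most $k^2$ vertices.
Given $n\ge 9$, take $k=\lfloor\sqrt n\rfloor$ and subdivide edges until there are exactly $n$ vertices.
This proves (II) with no restriction on the transformations.

\begin{corollary}
\label{C:planar}
There are $n$-vertex planar graphs whose reduction to one vertex takes $\Omega(n^{3/2})$ electrical transformations, whether or not the intermediate graphs are required to be planar.
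\end{corollary}

\section{Two-terminal plane graphs}
\label{S:terminals}

\subsection{Globes}

For $m,q\ge1$, the \EMPH{globe} $G(m,q)$ is the following plane graph.
On the cylinder $(\mathbb{R}/2q\mathbb{Z})\times[0,2m]$, draw the $q$ vertical segments with $x$ odd and the $m-1$ circles $y=2,4,\dots,2m-2$.
Then collapse the bottom and top boundary circles to terminals $s$ and $t$.
The globe has $q(m-1)+2$ vertices and $q(2m-1)$ edges.
The midpoints of its edges are the integer points with $x+y$ even and $0<y<2m$.
Its medial curves therefore follow the diagonals $x\pm y\in2\mathbb{Z}$, turning back just short of the boundary circles; see Figure~\ref{F:globe}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[yellow!35] (2,2)--(4,0)--(8,4)--(6,6)--cycle;
\begin{scope}
\clip (0,0) rectangle (12,6);
\foreach \a in {-6,-4,...,18} \draw[red!70] (\a-6,6)--(\a,0)--(\a+6,6);
\end{scope}
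\foreach \x in {1,3,...,11} \draw[very thick] (\x,0)--(\x,6);
\foreach \y in {2,4} \draw[very thick] (0,\y)--(12,\y);
\draw[dashed] (0,0) rectangle (12,6);
\node[below] at (6,0) {$s$};
\node[above] at (6,6) {$t$};
\end{tikzpicture}
\caption{The globe $G(3,6)$, its six medial curves, and one lune. The left and right sides are identified.}
\label{F:globe}
\end{figure}

Three values of $q$ matter.
The globe $G(m,1)$ is a path with a loop at each inner vertex; it is the \EMPH{bullseye} $B_m$, and bullseyes are the targets of reduction in~\cite{cce}.
Our hard instance is $G(m,2)$, which has $2m$ vertices.
Its $m$-fold cover is $G(m,2m)$.

\begin{lemma}
\label{L:globe}
The medial graph of $G(m,2m)$ is, up to homeomorphism, an arrangement of $k=2m$ great circles with no three through a point.
\end{lemma}

\begin{proof}
The diagonals close up into the $k$ zigzags $y=\operatorname{dist}(x,\,2i+2k\mathbb{Z})$, for $i=1,\dots,k$, and no three of these meet.
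In the coordinates $\theta=\pi x/k$ and $z=\cos(\pi y/k)$, zigzag $i$ is the curve $z=\cos(\theta-2\pi i/k)$.
This is the intersection of the cylinder $\{(\cos\theta,\sin\theta,z)\}$ with a plane through the origin, so it projects centrally to a great circle.
\end{proof}

\subsection{Quadratic lower bound}

\begin{theorem}
\label{T:terminals}
Let $m\ge2$, and let $G$ be a plane graph that contains $G(m,2)$ as an embedded subgraph, with $s$ and $t$ among its terminals.
Every sequence of facial transformations that turns $G$ into a graph with at most $2(2m-1)-r$ edges contains at least $r(m-1)/3$ exchanges.
\end{theorem}

\begin{proof}
Lift every graph in the sequence to the $m$-fold cyclic cover of the sphere branched at $s$ and~$t$.
Each move takes place in a disk that avoids $s$ and $t$.
That disk lifts to $m$ disjoint disks, so the move lifts to $m$ moves of the same kind.
The lifted sequence starts from a graph containing $G(m,2m)$ and ends with at most $2m(2m-1)-mr$ edges.
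By Lemma~\ref{L:globe} and Theorem~\ref{T:main}, it contains at least $mr(2m-2)/6$ exchanges.
Divide by $m$.
\end{proof}

It remains to check how far $G(m,2)$ can be reduced.

\begin{lemma}
\label{L:bullseye}
Facial transformations can turn $G(m,2)$ into $B_m$, and into no other bullseye.
\end{lemma}

\begin{proof}
View the medial graph of $G(m,q)$ as a closed flat braid on $2m$ strands, and write $\sigma_y$ for a crossing at height $y$.
Put $d=2m-1$ and $w=\sigma_1\sigma_2\cdots\sigma_d$.
Reading the crossings along the diagonals $x-y=0,2,4,\dots$ gives the cyclic word $w^q$.
Letters whose indices differ by at least $2$ commute without changing the graph.
One $3{\to}3$ move $\sigma_i\sigma_{i+1}\sigma_i\to\sigma_{i+1}\sigma_i\sigma_{i+1}$ turns $w\sigma_i$ into $\sigma_{i+1}w$ for $i<d$, and one $2{\to}1$ move turns $w\sigma_d$ into $w$.
Thus
\[
w\,\sigma_j\cdots\sigma_d
\;\longrightarrow\;
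\sigma_{j+1}\cdots\sigma_d\,w\,\sigma_d
\;\longrightarrow\;
\sigma_{j+1}\cdots\sigma_d\,w,
\]
and the last word is a cyclic shift of $w\,\sigma_{j+1}\cdots\sigma_d$.
Doing this for $j=1,\dots,d$ turns $w^2$ into $w$.

For uniqueness, define the \emph{depth} as the least number of times a generic path from $s$ to $t$ crosses the medial curves.
The depth of $G(m,q)$ is $2m$, so it suffices to show that moves preserve depth.
The curves divide the boundary of the disk of a move into two, four, or six arcs.
Both before and after the move, these arcs lie in distinct regions of the disk with alternating colors, and arcs at distance three around the boundary are separated by all three strands.
So any path through the disk can be rerouted around it with no extra crossings, and the depth does not depend on which side of the move we are on.
\end{proof}

A reduction of $G(m,2)$ to a bullseye, or to the fewest possible edges, therefore ends with at most $2m-1$ edges.
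By Theorem~\ref{T:terminals} with $r=2m-1$, it contains at least $(n-1)(n-2)/6$ exchanges, where $n=2m$.
For odd $n$, add one non-terminal leaf.

Further terminals cause no difficulty.
For $m\ge2$, only the first move of the reduction above involves $\sigma_1$, so one of the two faces at $s$ is never the site of a move.
Attach $p$ new terminals to $s$ as leaves inside that face.
The same reduction now leaves $2m-1+p$ edges, so Theorem~\ref{T:terminals} applies with $r=2m-1-p$.
This completes the proof of (I).

\begin{corollary}
\label{C:terminals}
There are $n$-vertex two-terminal plane graphs whose reduction to a bullseye takes $\Omega(n^2)$ facial electrical transformations.
For any fixed number of terminals that is at least two, the same bound holds for reducing a plane graph as far as possible.
\end{corollary}

\section{Open problems}

Together with the algorithm of~\cite{acf}, Corollary~\ref{C:planar} shows that leaving the class of planar graphs saves at most a constant factor in the worst case.
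We do not know whether it can save more on a particular planar graph.

The lemmas of Section~\ref{S:connection} hold for all graphs, and we used the sphere only to find states in Lemma~\ref{L:lune}.
Is there a family of reducible non-planar graphs with $n$ edges that needs $\omega(n^{3/2})$ arbitrary electrical transformations?

\end{document}
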